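# Polynomial counterexamples to the Seifert conjecture in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Wilson, a closed manifold of dimension at least four with zero Euler characteristic carries a smooth vector field with neither zeros nor closed orbits. We prove that on every compact nonsingular real algebraic set of dimension at least four, each homotopy class of nowhere zero vector fields contains a polynomial field without closed orbits. In particular the Seifert conjecture fails for polynomial vector fields on $S^5,S^7,\dots$. On the odd-dimensional spheres of dimension at least nine we obtain polynomial counterexamples that preserve the round volume.

## 1. Introduction

Whether a nowhere zero vector field on an odd-dimensional sphere must have a closed orbit is an old question of topological dynamics, raised for $S^3$ by Seifert [Se]. Counterexamples have been found in more and more rigid categories. This paper treats the algebraic category.

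Wilson [Wi], following an example of Fuller [Fu$_1$], gave smooth counterexamples on all closed manifolds of dimension at least 4 with zero Euler characteristic. On $S^3$ there are counterexamples of class $C^1$ [Sw], $C^2$ [Ha], $C^\infty$ [Ku] and $C^\omega$ [K-K]. Wilson's examples can also be made analytic [K-K]. Smooth volume-preserving counterexamples have long been known on the higher spheres (see [Gi]). On $S^3$ they were obtained in class $C^1$ in [Kg], and recently in class $C^\infty$ in [G-M-P-R], where an analytic version is announced.

We know of no earlier polynomial counterexample on any sphere. The analytic examples of [K-K] are made by gluing a plug into a new analytic atlas and applying the Morrey–Grauert theorem, and this has no algebraic counterpart. Approximation alone does not suffice, since a $C^1$ generic nowhere zero field has closed orbits [P]. For the opposite phenomenon, where all orbits are closed with unbounded periods, a polynomial example was given in [E-V].

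Our first result, theorem 3.1, is a polynomial version of Wilson's theorem in all dimensions $n\ge4$, on any prescribed algebraic model of the manifold. We keep two ideas of [Wi]: a mirror symmetric plug built on irrational tori, and the insertion of enough plugs to stop every orbit. Exact mirror symmetry is lost under approximation. We therefore design a plug in which the orbits joining the two halves slowly stay near a closed invariant hypersurface $\{h=0\}$. Its ends remain approximately matched under every perturbation that is small compared with $h^4$. We then make the hypersurface algebraic and approximate modulo $h^4$. The general strategy of proving stability under perturbations with a fixed finite jet was used by Gerber [Ge] for analytic pseudo-Anosov maps.

Our second result, theorem 3.2, gives divergence-free polynomial counterexamples on $S^9,S^{11},\dots$. Almost every orbit is now recurrent, so trapping cannot be enough. We exclude closed orbits outside a union of two transverse subspheres by a polynomial identity which forces two winding numbers to have irrational ratio. On the subspheres the flow need not preserve volume, and the first construction applies.

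We do not settle the polynomial case on $S^3$, nor the divergence-free polynomial case on $S^5$ and $S^7$.

Section 2 contains three preliminary lemmas. The theorems are stated in section 3. In section 4 we construct the plug and prove a relative form of theorem 3.1. The proofs are completed in section 5.

Throughout, smooth means $C^\infty$ and $T^2=(\mathbf R/2\pi\mathbf Z)^2$. The letter $C$ denotes constants that may change from line to line.

### 1.1. Polynomial vector fields

**Definition 1.1.** An *algebraic manifold* is a compact nonsingular real algebraic set $M$ of pure dimension in a Euclidean space, with the induced metric. A *polynomial function* on $M$ is the restriction of a polynomial. A *polynomial vector field* is a tangent vector field whose components are polynomial functions. We write $X\equiv\xi \bmod u$ if $X-\xi$ is $u$ times a polynomial vector field, and similarly for functions. A vector field is *aperiodic* if it has no zero and no closed orbit.

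The orthogonal projection onto $T_pM$ is a regular function of $p$ [B-C-R, §3.4]. Clearing denominators gives finitely many polynomial vector fields $v_1,\dots,v_m$ that span every tangent space. By the Weierstrass theorem, every continuous vector field on $M$ is therefore a uniform limit of polynomial ones.

### 1.2. Boxes and tubes

Let $n\ge4$. Write $y=(x,s)\in\mathbf R^{n-3}\times\mathbf R$ and set
$$P=T^2\times\{|x|\le2\}\times[-2,2],\qquad P(r)=\{(\theta,y):|y|\le r\}\quad(r\le2).$$
Fix an embedding $e_0:T^2\times\mathbf R\to\mathbf R^3$ which is a tubular neighborhood of a torus of revolution passing through the origin, the second coordinate increasing outwards. Define $e:T^2\times\mathbf R^{n-3}\to\mathbf R^{n-1}$ by
$$e(\theta,x)=(e_0(\theta,x_1),x_2,\dots,x_{n-3}).$$

**Definition 1.2.** A *box* in an $n$-manifold $M$ is a smooth embedding $b:\mathbf R^{n-1}\times(-3,3)\to M$, or its image. Its *tube* is the embedding $j:P\to M$ given by $j(\theta,x,s)=b(e(\theta,x),s)$.

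## 2. Preliminaries

### 2.1. Transverse discs

The following is a variant of the covering argument of [Wi].

**Lemma 2.1.** *Let $\xi$ be a nowhere zero smooth vector field on a closed manifold, with flow $\phi_t$. Let $U$ be an open set with $\phi_t(\overline U)\subset U$ for all $t>0$, and let $\tau>0$. There are finitely many disjoint closed discs $D_i\subset U$ of codimension one, transverse to $\xi$ and of diameter less than $\tau$, and compact sets $D_i'\subset\operatorname{Int}D_i$, such that each point of $\overline U$ reaches $\bigcup D_i'$ at a time in $(0,\tau)$.*

*If $\beta$ is a closed 1-form near $\overline U$ with $\beta(\xi)=1$, the discs can be taken tangent to $\ker\beta$.*

*Proof.* For $p\in\overline U$ take a small closed transverse disc in $U$ centered at $\phi_{\tau/4}(p)$. If $\beta$ is given, take it in a level set of a local primitive of $\beta$. By compactness, finitely many of these discs suffice for each point of $\overline U$ to reach one of them at a time in $(0,\tau/2)$.

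We replace these discs one at a time. Suppose disjoint discs $D_1,\dots,D_k$ have been chosen, and let $\Delta$ be the next disc to replace. Choose a slightly larger disc $\Delta^+$ of the same kind, and $\tau'<\tau/2$ such that the flow embeds $\Delta^+\times(0,\tau')$ in $U$.

The orbit of $q\in\Delta$ meets $D_1\cup\dots\cup D_k$ at isolated times. Hence there are a closed disc $\Delta_q\subset\Delta^+$ around $q$ and an open interval $I_q\subset(0,\tau')$ such that, for $t\in I_q$, the disc $\phi_t(\Delta_q)$ misses this union and has diameter less than $\tau$. Cover $\Delta$ by the interiors of finitely many $\Delta_q$, choose distinct $t_q\in I_q$, and add the discs $\phi_{t_q}(\Delta_q)$ to the list. The flow preserves $\beta$ on $U$, so tangency to $\ker\beta$ is kept.

At the end each point of $\overline U$ reaches some $\operatorname{Int}D_i$ at a time in $(0,\tau)$. Transversality and compactness give the $D_i'$. $\square$

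### 2.2. Polynomial coordinates on a tube

**Lemma 2.2.** *Let $j$ be the tube of a box in an algebraic manifold $M$, and let $u$ be a polynomial function without zeros in the box. There are a diffeomorphism $\Psi$ of $M$, supported in $j(\operatorname{Int}P)$ and arbitrarily $C^1$ close to the identity, and a polynomial function $\tilde h$, with the following properties.*

1. *The zero set of $\tilde h$ is $\tilde W=\Psi j(\partial P(1))$, and $\tilde h\circ\Psi\circ j=|y|^2-1$ near $\partial P(1)$.*
2. *$\tilde h\equiv3\bmod u$.*
3. *Let $Y$ be a vector field whose components in the coordinates $(\theta,y)$ are polynomials in $y$ near $j(\partial P(1))$. Then $q\,\Psi_*Y=Q$ near $\tilde W$, for some polynomial vector field $Q$ and some polynomial function $q$ positive on $\tilde W$.*

*Proof.* We first extend $y$ to $M$. Choose a smooth function $t$ on $\mathbf R^3$ with $t\circ e_0=x_1$ on $T^2\times[-2,2]$, with $t<-2$ inside this thickened torus and $t>2$ outside it. On the box, with coordinates $(p_1,\dots,p_{n-1},s)$, set
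$$y^0=\big(t(p_1,p_2,p_3),p_4,\dots,p_{n-1},s\big).$$
The inverse image under $y^0$ of the ray $(-\infty,0]\times\{0\}$ is a compact solid torus. Let $\chi:M\to[0,1]$ be smooth, compactly supported in the box, and equal to 1 on this solid torus and on $j(P(2))$. Put $a=(2,0,\dots,0)$.

The map $y^1=\chi y^0+(1-\chi)a$ vanishes only on $j(T^2\times\{0\})$. The set $\{|y^1|\le1\}\setminus j(P(1))$ is a compact subset of the box, disjoint from $j(P(2))$. Multiply $y^1$ by a smooth function $\ge1$ which is large on this set and equals 1 outside a small neighborhood of it. We obtain $y^*:M\to\mathbf R^{n-2}$ such that $y^*=y$ on $j(P(2))$, $|y^*|>1$ outside $j(P(1))$, and $y^*=a$ outside a compact subset of the box.

The map $(y^*-a)/u$, extended by zero, is smooth. Approximating it, we get a polynomial map $\tilde y\equiv a\bmod u$ which is $C^1$ close to $y^*$. Let $w_1,w_2:M\to\mathbf C$ be polynomial maps $C^1$ close to $e^{i\theta_1},e^{i\theta_2}$ on $j(P(2))$. Then
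$$G=(\arg w_1,\arg w_2,\tilde y)\circ j$$
is $C^1$ close to the identity on $P(2)$. A cut-off gives a diffeomorphism $G'$ of $P$, $C^1$ close to the identity, equal to $G$ on $P(3/2)$ and to the identity outside $P(7/4)$.

Set $\Psi=j\,G'^{-1}j^{-1}$, extended by the identity, and $\tilde h=|\tilde y|^2-1$. On $P(5/4)$ the map $(\arg w_1,\arg w_2,\tilde y)\circ\Psi\circ j$ is the identity. Outside $\Psi j(P(5/4))$ we have $|\tilde y|>1$, if the approximations are close enough. This proves (1) and (2).

For (3), the forms $\operatorname{Im}(\bar w_k\,dw_k)=|w_k|^2d\arg w_k$ and the components of $d\tilde y$ are polynomial 1-forms $\alpha_1,\dots,\alpha_n$. They form a coframe near $\tilde W$. There the vector $f=(\alpha_i(\Psi_*Y))_i$ has polynomial entries, and the polynomial matrix $A=(\alpha_i(v_l))_{i,l}$ has rank $n$. Take
$$q=\det(AA^T),\qquad Q=\sum_l\big(A^T\operatorname{adj}(AA^T)f\big)_l\,v_l.$$
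Then $\alpha_i(Q)=qf_i$ for all $i$. $\square$

### 2.3. Approximation with prescribed contact

The next lemma uses a standard device: subtract an algebraic extension of the prescribed jet, divide, and approximate only the quotient. For Nash functions see, for instance, the proof of Proposition 4.1 in [F-S].

**Lemma 2.3.** *Let $u\ge0$ and $h_1,\dots,h_l$ be polynomial functions on $M$ such that $h_i\equiv3\bmod u$ and the zero sets $W_i$ of the $h_i$ are disjoint. Put $H=h_1\cdots h_l$. Let $Y$ be a smooth vector field which equals a polynomial field $\xi$ near $\{u=0\}$. Suppose that $q_iY=Q_i$ near $W_i$, with $q_i,Q_i$ polynomial and $q_i>0$ on $W_i$.*

*Then there is a smooth function $g>0$ such that, for every $\eta>0$, some polynomial vector field $X\equiv\xi\bmod u$ satisfies*
$$|X/g-Y|\le\eta\,uH^4 .$$

*Proof.* Put $H_i=(H/h_i)^4$ and
$$Q=(H/3^l)^4\xi+u\sum_iH_iQ_i .$$
Then $Q\equiv\xi\bmod u$. The sets $W_i$ and $\{u=0\}$ are disjoint. So we can choose a smooth $g>0$ equal to $uH_iq_i$ near $W_i$ and to 1 near $\{u=0\}$.

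Near $\{u=0\}$ the field $gY-Q=\xi-Q$ is divisible by $u$. Near $W_i$ it equals
$$-(H/3^l)^4\xi-u\sum_{k\ne i}H_kQ_k,$$
which is divisible by $h_i^4$. Hence $gY-Q=uH^4Z$ for a smooth vector field $Z$. Take $X=Q+uH^4Z'$, where $Z'$ is polynomial and $|Z'-Z|\le\eta g$. $\square$

## 3. Aperiodic polynomial vector fields

### 3.1. Arbitrary algebraic manifolds

**Theorem 3.1.** *Let $M$ be an algebraic manifold of dimension $n\ge4$, and let $\epsilon>0$. Every nowhere zero continuous vector field on $M$ is homotopic, through nowhere zero fields, to an aperiodic polynomial vector field $X$.*

*Moreover $X$ can be chosen so that every orbit has diameter at most $\epsilon$ and all $\omega$-limit sets lie in one algebraic hypersurface of $M$.*

**Remark.** (i) A connected algebraic manifold of dimension at least 4 thus carries an aperiodic polynomial vector field if and only if its Euler characteristic is zero. This applies to the unit spheres $S^5,S^7,\dots$.

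(ii) The theorem as stated is false for $S^3$, because of the assertion on limit sets (proposition 5.2).

### 3.2. Volume-preserving fields on spheres

**Theorem 3.2.** *For every odd $n\ge9$, the unit sphere $S^n$ carries an aperiodic polynomial vector field which preserves the round volume.*

Both theorems are deduced from proposition 4.2 in section 5.

## 4. Reductions

### 4.1. A conditionally stable plug

On $P$ put
$$r=|y|,\qquad h=r^2-1,\qquad \mu=s/r,\qquad c=1/\sqrt2,\qquad v=(1,\sqrt2),$$
$$W=\{h=0\},\qquad N=\{h\le1/2\},\qquad\iota(\theta,x,s)=(\theta,x,-s).$$
Let $A$ be the vector field
$$\dot\theta=sv,\qquad
\dot x=s\big(h^2-(s^2-|x|^2)^2\big)x,\qquad
\dot s=(s^2-|x|^2)^2|x|^2+h^2s^2 .$$
A direct computation gives, for $y\neq0$,
$$\dot h=2h^2r^3\mu,\qquad \dot\mu=r^5(2\mu^2-1)^2(1-\mu^2).\tag{1}$$
Let $\Phi$ be a primitive of $1/(2h^2(1+h))$ on $h>0$. On $\{h>0,\ x\neq0\}$ the field $A$ has the first integrals
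$$x/|x|\qquad\text{and}\qquad\theta-\Phi(h)v\in T^2.\tag{2}$$

Choose a smooth $\chi:\mathbf R\to[0,1]$ equal to 1 on $[-2/3,2/3]$ and to 0 outside $[-3/4,3/4]$. Our plug is
$$X_0=\chi(h)A+(1-\chi(h))\,\partial_s .$$
It equals $\partial_s$ near $\partial P$, is tangent to $W$, and satisfies $\iota_*X_0=-X_0$.

There is $c_0>0$ such that
$$X_0s\ge c_0h^2\quad\text{on }P.\tag{3}$$
Indeed $X_0s>0$ off $W$. For $|h|\le1/4$ we have $X_0s\ge h^2/4$ if $|s|\ge1/2$, and $X_0s\ge1/32$ if $|s|\le1/2$.

The set $\{X_0s=0\}$ is $W\cap\{\mu=\pm c,\pm1\}$. It is a union of tori $T^2\times\{y\}$, on each of which $X_0$ is the irrational linear field $sv$ with $s\neq0$.

By (1), $X_0$ points into $N$ on $\partial N\cap\{\mu<0\}$ and out of $N$ on $\partial N\cap\{\mu>0\}$. Consider an orbit entering at $q$ with $-c<\mu(q)<0$. It reaches $\mu=0$ in finite time, because $\dot\mu$ is bounded below by a positive constant until then. By symmetry it leaves $N$ at $\iota(q)$. An orbit through a point of $\partial N\cap\{\mu=0\}$ touches $N$ from outside.

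Call a smooth vector field $X$ on $P$ *$\eta$-close* if $|X-X_0|\le\eta h^4$ everywhere. For $\delta>0$ set
$$\Omega_\delta=\{0<h\le1/2,\ \ \mu\le-c-\delta h\}.$$

**Lemma 4.1.** *There is $\delta_0\in(0,1/2]$ for which the following hold.*

1. *If $\eta$ is small, an $\eta$-close field $X$ is aperiodic on $P$ and satisfies $Xs\ge c_0h^2/2$. A forward orbit that stays in $P$ has its $\omega$-limit set in $W$.*
2. *If $0<\delta\le\delta_0$ and $\eta$ is small in terms of $\delta$, then $\Omega_\delta$ is forward invariant and $\iota(\Omega_\delta)$ is backward invariant under every $\eta$-close field.*
3. *Let $X_k$ be $\eta_k$-close, with $\eta_k\to0$. Suppose an orbit of $X_k$ enters $N$ at $q_k$ and next meets $\partial N$ at $q_k'$. If $q_k\to q$ and $\mu(q)=-c$, then $q_k'\to\iota(q)$.*

*Proof.* *Part 1.* The inequality follows from (3). So zeros, closed orbits and $\omega$-limit sets in $P$ lie in $W\cap\{Xs=0\}$. Since $X=X_0$ on $W$, this is the union of irrational tori described above.

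*Part 2.* The hypersurface $W$ is invariant, so no other orbit reaches it. On $\Omega_\delta$ we have
$$Xh\le-2ch^2+C\eta h^4\le-h^2$$
for small $\eta$. On the face $\mu=-c-\delta h$ we have $(2\mu^2-1)^2\le16\delta^2h^2$. Hence on that face
$$X(\mu+\delta h)\le(C\delta^2+C\eta-\delta)h^2 .$$
This is negative if $\delta\le\delta_0$, with $\delta_0$ small, and $\eta$ is small in terms of $\delta$. So no orbit leaves $\Omega_\delta$. For $\iota(\Omega_\delta)$, apply this to $-\iota_*X$, which is also $\eta$-close.

*Part 3.* Let $\gamma_k\subset\{0<h\le1/2\}$ be the orbit segment from $q_k$ to $q_k'$. Fix $\delta\le\delta_0$. For large $k$, the segment misses $\Omega_\delta$, since $X_kh\ge0$ at $q_k'$. It also misses $\iota(\Omega_\delta)$, since $\mu(q_k)<0$. Thus
$$|\mu|\le c+\delta/2<1\quad\text{on }\gamma_k.\tag{4}$$
In particular $|x|$ is bounded below on $\gamma_k$, uniformly in $k$.

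The differentials of the first integrals (2) are therefore bounded by $C/h^2$ on $\gamma_k$. Their derivatives along $X_k$ are then bounded by
$$C\eta_kh^2\le C'\eta_k\,X_ks .$$
Since $s$ increases by at most 4 along $\gamma_k$, both first integrals vary by $O(\eta_k)$.

Let $q'$ be a limit point of $(q_k')$. As $h=1/2$ at both ends of $\gamma_k$, the points $q$ and $q'$ have the same $\theta$ and the same $x/|x|$. We have $\mu(q')\ge0$ because $X_0h\ge0$ at $q'$. We have $\mu(q')\le c$ by (4), since $\delta$ is arbitrary.

Suppose that $\mu(q')<c$. By the description of the orbits of $X_0$, there is $T>0$ such that the $X_0$-orbit of $q'$ satisfies $\mu>-c$ during $[-T,0]$ and lies outside $N$ at time $-T$. The $X_k$-orbits of $q_k'$ converge to it uniformly on $[-T,0]$, along a subsequence. These pieces of orbit then contain $q_k$, which contradicts $\mu(q_k)\to-c$. Hence $\mu(q')=c$ and $q'=\iota(q)$. $\square$

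Let $O$ be the set of $(\theta,x)$, with $|x|<2$, such that the $X_0$-orbit of $(\theta,x,-2)$ reaches $\partial N$ at a point with $\mu<-c$. It is open by transversality. It contains $T^2\times\{0\}$, because $\{x=0\}$ is invariant. Hence $e(O)$ is a neighborhood of $0$ in $\mathbf R^{n-1}$.

### 4.2. Algebraic insertion

**Proposition 4.2.** *Let $M$ be an algebraic manifold of dimension at least 4. Let $\xi$ be a nowhere zero polynomial vector field on $M$ with flow $\phi_t$, and let $u\ge0$ be a polynomial function. Let $U$ be an open set such that $u>0$ on $\overline U$ and $\phi_t(\overline U)\subset U$ for $t>0$.*

*For every $\epsilon>0$ there are a polynomial vector field $X\equiv\xi\bmod u$ and a smooth function $g>0$ such that:*

1. *$X$ is nowhere zero, and is homotopic to $\xi$ through nowhere zero fields;*
2. *the forward orbits of points of $\overline U$ are not closed, have diameter less than $\epsilon$, and have their $\omega$-limit sets in one algebraic hypersurface;*
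3. *$|X/g-\xi|\le\epsilon u$ outside $U$.*

*If a closed 1-form $\beta$ with $\beta(\xi)=1$ is given near $\overline U$, we can also arrange that:*

4. *$(\beta+d\sigma)(X)\ge0$ on $\overline U$, for some smooth function $\sigma$ with compact support in $U$ and $|d\sigma|<\epsilon$.*

*Proof.* Put $\epsilon'=\epsilon/12$. We proceed in three steps.

**Step 1. Smooth insertion.** Apply lemma 2.1 with $\tau$ small. Choose diffeomorphisms $a_i:\mathbf R^{n-1}\to\operatorname{Int}D_i$ with $D_i'\subset a_i(e(O))$; this is achieved by precomposing with a dilation. For a large constant $\kappa$, the maps
$$b_i(p,s)=\phi_{s/\kappa}(a_i(p))$$
are disjoint boxes in $U$. In them $\xi=\kappa\,\partial_s$, and $\beta=ds/\kappa$ if $\beta$ is given. We may assume that the boxes, and all $\xi$-orbit segments of duration $\tau$, have diameter less than $\epsilon'$.

Let $P_i\supset N_i$ be the images of $P\supset N$ under the tubes. Let $Y_0$ be the smooth field equal to $\kappa X_0$ on each $P_i$ and to $\xi$ elsewhere. Since $X_0$ is nowhere zero and $X_0s\ge0$, the linear homotopy from $Y_0$ to $\xi$ is nowhere zero.

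Call a smooth field $Y$ on $M$ *$\eta$-admissible* if $|Y-Y_0|\le\eta$ on $M$ and $Y/\kappa$ is $\eta$-close on each $P_i$.

**Step 2.** *If $\eta$ is small and $Y$ is $\eta$-admissible, every forward $Y$-orbit starting in $\overline U$ has diameter at most $9\epsilon'$ and eventually stays in one $N_i$.*

*Proof of step 2.* Fix a point $p_0$ of the compact set $\overline U\setminus\bigcup\operatorname{Int}N_i$. Let $V$ be the open ball of radius $4\epsilon'$ around $p_0$.

Call a point $p$ *captive* if there are a neighborhood $J$ of $p$ and an $\eta>0$ with the following property: for every $\eta$-admissible field, each forward orbit from $J$ stays in $V$ and eventually stays in one $N_i$. We establish four rules. In the last three we assume $P_i\subset V$.

(a) *If a $Y_0$-orbit segment in $V$ leads from $p$ to a captive point, then $p$ is captive.* This is continuous dependence on the initial point and on the field.

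(b) *A point $q\in\partial N_i$ with $\mu(q)<-c$ is captive.* Its orbit enters the interior of some $\Omega_\delta$ with $\delta\le\delta_0$. The points of that interior are captive by lemma 4.1,(2). In particular, by (a), the points of $O\times\{-2\}\subset P_i$ are captive.

(c) *If $q\in\partial N_i$, $\mu(q)=-c$ and $\iota(q)$ is captive, then $q$ is captive.* By transversality, an orbit of an admissible field passing near $q$ enters $N_i$ near $q$. If it stays in $N_i$, there is nothing to prove. Otherwise lemma 4.1,(3) applies: the orbit next meets $\partial N_i$ in any prescribed neighborhood of $\iota(q)$, provided $\eta$ and its distance to $q$ are small enough.

(d) *For $p\in P_i\setminus\operatorname{Int}N_i$ there is a point $p^+$ on the top face $\{s=2\}$ such that $p$ is captive if $p^+$ is. If $p$ is on the bottom face, $p^+=\iota(p)$.* If the $Y_0$-orbit of $p$ reaches the top face, let $p^+$ be the point where it does. Otherwise, by (3) and the description of the orbits of $X_0$, it enters $N_i$ at a point $q$ with $\mu(q)\le-c$. The orbit of $\iota(q)$ then reaches the top face, and we call that point $p^+$. In both cases (a), (b) and (c) give the implication. The last assertion follows from $\iota_*X_0=-X_0$.

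We now show that $p_0$ is captive. Put $p_1=p_0^+$ if $p_0$ lies in some $P_i$, and $p_1=p_0$ otherwise. Then $p_1$ lies in $\overline U$ and in no $\operatorname{Int}P_i$.

In time less than $\tau$, the $\xi$-orbit of $p_1$ reaches some $D_i'\subset O\times\{0\}$. Before that it passes through $O\times\{-2\}$ in the same tube. On the way it crosses finitely many tubes from bottom to top, and elsewhere it is an orbit of $Y_0$. This segment and these tubes lie in $V$. Going backwards along the segment and using (b), (a) and (d), we see that $p_1$ is captive. So is $p_0$.

By compactness, one $\eta$ works for all points of $\overline U\setminus\bigcup\operatorname{Int}N_i$, and their forward orbits have diameter at most $8\epsilon'$. An orbit starting in $\operatorname{Int}N_i$ either stays in $N_i$ or reaches $\partial N_i$. This proves step 2.

**Step 3. Approximation.** Apply lemma 2.2 to each tube. Let $h_i$ be the resulting polynomial functions, and let $\Psi$ be the composite of the resulting diffeomorphisms. We take $\Psi$ so close to the identity that it moves points by less than $\epsilon'$ and that $\Psi_*Y_0$ is homotopic to $Y_0$ through nowhere zero fields. Note that $\Psi$ preserves $U$ and each $P_i$.

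Near $W$ the components of $X_0$ are polynomials in $y$. By lemma 2.2,(3), we can apply lemma 2.3 to $\Psi_*Y_0$. We obtain $g$ and, for any $\eta'>0$, a polynomial field $X\equiv\xi\bmod u$ with
$$|X/g-\Psi_*Y_0|\le\eta'uH^4,\qquad H=\prod_ih_i .$$

By lemma 2.2,(1), we have $|H\circ\Psi|\le C|h|$ on each $P_i$. So $Y=\Psi^{-1}_*(X/g)$ is $\eta$-admissible, with $\eta$ as small as we wish, once $\eta'$ is small. Assertions 1 and 3 follow. Assertion 2 follows from step 2 and lemma 4.1,(1), with the hypersurface $\{H=0\}$.

Finally, $\beta(Y)\ge0$ on each $P_i$ by lemma 4.1,(1). On the rest of $\overline U$, $\beta(Y)$ is close to 1. Hence $((\Psi^{-1})^*\beta)(X)\ge0$ on $\overline U$. We have $(\Psi^{-1})^*\beta=\beta+d\sigma$, where $\sigma=(s\circ\Psi^{-1}-s)/\kappa$ in the tubes and $\sigma=0$ elsewhere. If $\Psi$ was chosen $C^1$ close enough to the identity, then $|d\sigma|<\epsilon$. This gives assertion 4. $\square$

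## 5. Proofs of theorems 3.1 and 3.2

### 5.1. Proof of theorem 3.1

Approximate the given field by a polynomial field $\xi$, closely enough for the linear homotopy to be nowhere zero. Apply proposition 4.2 with $u=1$ and $U=M$. Of any two points on an orbit, one lies on the forward orbit of the other. So whole orbits have diameter at most $\epsilon$. $\square$

### 5.2. Proof of theorem 3.2

Write points of $S=S^n$ as $(z_1,z_2,w)\in\mathbf C\times\mathbf C\times\mathbf R^{n-3}$. Put
$$u_j=|z_j|^2,\qquad K_j=\{z_j=0\},\qquad K=K_1\cup K_2,\qquad L=K_1\cap K_2=S^{n-4},$$
and $\lambda_1=1$, $\lambda_2=\sqrt2$. Divergences refer to the round volume of $S$. The divergence of a polynomial vector field is a polynomial function.

Let $\mathcal L$ be the set of polynomial vector fields $B$ on $S$ for which there are real polynomial functions $a_1,a_2,\rho$ with
$$Bz_j=(a_j+i\lambda_j\rho)\,z_j,\qquad j=1,2.\tag{5}$$
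We write $\rho=\rho(B)$. The set $\mathcal L$ is a module over the polynomial functions. It is closed under brackets, with $\rho([B,B'])=B\rho(B')-B'\rho(B)$. Its elements satisfy $Bu_j=2a_ju_j$ and are tangent to $K_1$ and $K_2$.

Let $\gamma$ be a closed orbit of $B\in\mathcal L$ outside $K$. By (5), both numbers $\lambda_j\int_\gamma\rho(B)\,dt$ lie in $2\pi\mathbf Z$. Since $\lambda_2/\lambda_1$ is irrational,
$$\int_\gamma\rho(B)\,dt=0.\tag{6}$$

The following fields belong to $\mathcal L$:
$$R=(i\lambda_1z_1,\,i\lambda_2z_2,\,0),$$
$$E_1=(z_1,0,0)-u_1(z_1,z_2,w),\qquad E_2=(0,z_2,0)-u_2(z_1,z_2,w).$$
They satisfy $\rho(R)=1$, $\rho(E_j)=0$ and $E_ju_j=2u_j(1-u_j)$. For $B\in\mathcal L$ define
$$T_jB=\tfrac12\big([E_j,B]+(\operatorname{div}E_j)B-(\operatorname{div}B)E_j\big)\in\mathcal L .$$

**Lemma 5.1.** *The field $T_jB$ is divergence-free and equals $B$ on $K_j$. The operator $T_j$ preserves $u_1\mathcal L$, $u_2\mathcal L$ and $\ker\rho$. It commutes with the symmetries $z_1\mapsto-z_1$ and $z_2\mapsto-z_2$.*

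*Proof.* The divergence vanishes because $\operatorname{div}[E,B]=E(\operatorname{div}B)-B(\operatorname{div}E)$.

On $K_j$ we have $E_j=0$ and $\operatorname{div}E_j=2$. Also $[E_j,B]=0$ there, since $B$ is tangent to $K_j$. So $T_jB=B$ on $K_j$.

Next,
$$T_j(u_kB)=u_kT_jB+\tfrac12\big((E_ju_k)B-(Bu_k)E_j\big),$$
and both $E_ju_k$ and $Bu_k$ are multiples of $u_k$. The remaining assertions are immediate from the definition. $\square$

**Step 1. A field that is aperiodic on $L$.** As $n-4\ge5$ is odd, theorem 3.1 gives an aperiodic polynomial field $F(w)$ on $L$. Replacing its formula by $|w|^2F-(w\cdot F)w$, we may assume that $w\cdot F(w)=0$ on all of $\mathbf R^{n-3}$. Then $\tilde F=(0,0,F(w))$ lies in $\mathcal L$, and $\tilde Fz_1=\tilde Fz_2=0$. Scale $F$ so that $|\operatorname{div}\tilde F|\le1$, and set
$$\xi=R+T_1E_2+T_1\tilde F .$$

This field is divergence-free, is invariant under both symmetries, and has $\rho(\xi)=1$. On $K_1$ it equals $R+E_2+\tilde F$, so on $L$ it equals $F$. Hence it is nowhere zero, and
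$$\xi u_2=2u_2(1-u_2)\quad\text{on }K_1.\tag{7}$$

On $K_2$ we have $T_1E_2=-T_2E_1=-E_1$. Moreover $(T_1\tilde F)u_1=-\frac12(\operatorname{div}\tilde F)E_1u_1$. Therefore
$$\xi u_1\le-u_1(1-u_1)\quad\text{on }K_2.\tag{8}$$

**Step 2. Modification on $K_1$ and $K_2$.** Apply proposition 4.2 to $\xi|_{K_1}$, with
$$u=u_2^2,\qquad U=\{u_2>1/2\},\qquad \beta=\beta_2:=\lambda_2^{-1}d\arg z_2,\qquad\epsilon=1/10.$$
The hypothesis on $U$ holds by (7). We obtain a nowhere zero polynomial field $X_1=\xi+u_2^2Y_1$ on $K_1$, and functions $g$ and $\sigma_1$.

Where $0<u_2\le1/2$, assertion 3 of the proposition gives
$$X_1u_2/g\ge\tfrac12u_2-2\epsilon u_2^2>0,\qquad \beta_2(X_1)/g\ge1-\epsilon>0 .$$
A closed orbit of $X_1$ misses $\overline U$, by assertion 2. By the first inequality it would then lie in $L$, where $X_1=F$. So $X_1$ is aperiodic. By the second inequality and assertion 4,
$$(\beta_2+d\sigma_1)(X_1)\ge0\quad\text{on }K_1\setminus L.\tag{9}$$

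Put $\beta_1=\lambda_1^{-1}d\arg z_1$. By (8), the same argument applies on $K_2$ to $-\xi$ and $-\beta_1$. Changing signs back, we obtain an aperiodic field $X_2=\xi+u_1^2Y_2$ on $K_2$. We also obtain a function $\sigma_2$, supported in $\{u_1>1/2\}$, with $|d\sigma_2|<1/10$ and
$$(\beta_1+d\sigma_2)(X_2)\ge0\quad\text{on }K_2\setminus L.\tag{10}$$

**Step 3. Divergence-free extension.** As in step 1, represent $Y_1$ by a polynomial map of $(z_2,w)$ which is everywhere orthogonal to $(z_2,w)$. Put
$$\rho_1=\lambda_2^{-1}\operatorname{Im}(\bar z_2\,Y_1z_2),\qquad B_1=(i\lambda_1\rho_1z_1,\ u_2Y_1).$$
Since $B_1z_2=(\bar z_2\,Y_1z_2)z_2$, the field $B_1$ lies in $\mathcal L$. It equals $u_2Y_1$ on $K_1$ and is invariant under $z_1\mapsto-z_1$. Define $B_2$ in the same way, exchanging the indices.

For a constant $\Lambda>0$ set
$$X^0=\xi+T_1(u_2B_1)+T_2(u_1B_2),\qquad X=X^0+\Lambda u_1u_2R .$$
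The field $u_1u_2R$ is divergence-free, since $R$ is and $R(u_1u_2)=0$. By lemma 5.1, $X$ is a divergence-free element of $\mathcal L$. It restricts to $X_1$ on $K_1$ and to $X_2$ on $K_2$. So it has no zero and no closed orbit in $K$.

**Step 4. Choice of $\Lambda$.** Let $\chi:\mathbf R\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty)$. Extend $\sigma_1$ to $S$ by the formula
$$\chi(u_1)\,\sigma_1\big((z_2,w)/\sqrt{1-u_1}\big).$$
This extension is even in $z_1$ and vanishes near $K_2$. Extend $\sigma_2$ likewise, and let $\sigma$ be the sum of the two extensions. The bounds on $d\sigma_j$ give $|R\sigma|\le1/2$. Put $G=\rho(X^0)+X^0\sigma$. Then
$$\rho(X)+X\sigma=G+\Lambda u_1u_2(1+R\sigma)\ge G+\tfrac12\Lambda u_1u_2 .\tag{11}$$

We claim that $G/(u_1u_2)$ is bounded below on $S\setminus K$. We have $G=1$ on $L$, so $G>0$ near $L$. By (9) and (10), $G\ge0$ on $K$.

Near $K_1$, the field $\xi+T_1(u_2B_1)$ and the function $\sigma$ are invariant under $z_1\mapsto-z_1$. The remaining term $T_2(u_1B_2)$ lies in $u_1\mathcal L$. So near $K_1$, the function $G$ is a smooth function even in $z_1$ plus $O(u_1)$. Since $G\geq0$ on $K_1$, Taylor's formula gives $G\ge-Cu_1$ near $K_1$. In the same way $G\ge-Cu_2$ near $K_2$. Together with positivity near $L$ and compactness, these estimates prove the claim.

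By (11), for large $\Lambda$ we have
$$\rho(X)+X\sigma>0\quad\text{on }S\setminus K.$$
At a zero of $X$ outside $K$, both terms would vanish. Along a closed orbit outside $K$, both terms would have integral zero, by (6). As $K$ is invariant, $X$ is aperiodic. $\square$

### 5.3. The three-sphere

The following consequence of classical results explains why our construction cannot reach dimension three.

**Proposition 5.2.** *Let $X$ be a nowhere zero analytic vector field on $S^3$. If all its $\omega$-limit sets lie in the zero set of an analytic function $f\not\equiv0$, then $X$ has a closed orbit.*

*Proof.* Suppose it has none. The analytic set $Z=\{f=Xf=X^2f=\dots=0\}$ is invariant and contains all $\omega$-limit sets.

The points where $Z$ is not an analytic surface form an invariant set. This set lies in a compact analytic set of dimension at most one, so it has finite length. A non-closed orbit has infinite length, so this set is empty. Thus $Z$ is a nonempty finite union of disjoint closed surfaces. They are orientable and carry a nowhere zero vector field, so they are tori.

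Each torus separates $S^3$. Hence the closure $M_0$ of some component of $S^3\setminus Z$ is bounded by a single torus $T$. By Alexander duality $H_1(M_0;\mathbf Z)=\mathbf Z$, and a generator of $H^1(M_0;\mathbf Z)$ restricts to a nonzero class on $T$.

By Poincaré recurrence, every invariant probability measure on $M_0$ is supported in $T$. The flow on $T$ is aperiodic, so it is uniquely ergodic and its asymptotic cycle has irrational slope. One of the two generators of $H^1(M_0;\mathbf Z)$ is therefore positive on all asymptotic cycles of $M_0$.

By Schwartzman's theorem [Sc], the flow on $M_0$ has a global cross-section $\Sigma$ dual to this generator. It is a connected orientable surface with boundary. It is not an annulus, since an annulus bundle over the circle has first homology $\mathbf Z^2$ or $\mathbf Z\oplus\mathbf Z/2$. So its Euler characteristic is nonzero.

By Fuller's theorem [Fu$_2$], a homeomorphism of a finite polyhedron with nonzero Euler characteristic has a periodic point. Applied to the return map on $\Sigma$, this gives a closed orbit, a contradiction. $\square$
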